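\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\sf E}}
\newcommand{\eb}{\overline{\sf E}}
\newcommand{\D}{{\sf d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\EVI}{\mathrm{EVI}_\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{\bf A two-time estimate for gradient flows and the EVI invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from the definitions, of the EVI invariance principle of
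Chaintron and Lacker: An EVI gradient flow which preserves a subset of a metric
space is also an EVI flow for the induced length metric, and the energy is convex
along the geodesics of that metric. The proof rests on one chain-rule
computation, which compares two flows at two different times. The resulting
inequality telescopes exactly along any curve, and none of the structure theory
of EVI flows is needed. We also show by example that the principle is false
unless flows are assumed to start from the points of infinite energy too, as they
do in its applications, and we describe what remains true without this
assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

The convexity of a functional $\e$ on a metric space $(X,\D_X)$ can be read off
from its gradient flow. Daneri and Savar\'e \cite{DS08} showed that $\e$ is
$\lambda$-convex along geodesics as soon as every point is the origin of a curve
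$u$ satisfying the \emph{evolution variational inequality}
\begin{equation}\label{eq:EVI}
\frac12\frac{\d^+}{\d t}\D_X^2(u_t,z)+\frac{\lambda}{2}\D_X^2(u_t,z)
\le \e(z)-\e(u_t),\qquad t>0,
\end{equation}
for all test points $z$. A subset $Y\subset X$ has its own length metric $\D_Y$,
whose geodesics are usually not those of $X$ and can seldom be computed.
Chaintron and Lacker \cite{CL25} observed that one need not compute them if the
flow preserves $Y$.

\begin{quote}
\textbf{EVI invariance principle} (informal): If the $\EVI$-flow of $\e$ started
anywhere in $Y$ stays in $Y$, then it satisfies \eqref{eq:EVI} with $\D_Y$ in
place of $\D_X$, and $\e$ is $\lambda$-convex along the geodesics of $(Y,\D_Y)$.
\end{quote}

They applied this in Wasserstein space to moment constraints, to spaces of
couplings, and to incompressible optimal transport, recovering theorems of
\cite{CG03,Lav17,BM20} and obtaining several new ones. This note has two aims:
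\begin{itemize}
\item To prove the principle directly, for every $\lambda\in\R$ and every subset
of an extended metric space (Sections \ref{se:metric} and \ref{se:proof}).
\item To repair a hypothesis in its formal statement \cite[Theorem 2.1]{CL25}
(Section \ref{se:infinite}).
\end{itemize}

\subsection{Earlier proofs}

We know of two proofs, both in \cite{CL25}. The first combines the theorem of
Daneri and Savar\'e with the self-improvement theorem of Ambrosio, Erbar and
Savar\'e \cite[Theorem 3.5]{AES16}, according to which an EVI semigroup remains
one for the length metric; see also \cite[Theorem 3.9]{MS20}. The second
\cite[Appendix A]{CL25} treats only the convexity, and it starts from a bound of
Monsaingeon, Tamanini and Vorotnikov \cite[Proposition 3.11]{MTV23} on the speed
of a perturbed curve. In both cases the work lies in the quoted results. These in
turn rely on the structure theory of EVI flows: monotonicity of the energy,
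contraction and the semigroup property, and in the second case also the energy
identity and the properties of the slope.

\subsection{A two-time estimate}

We replace all of this by one inequality. Let $I(t)=\int_0^te^{\lambda r}\,\d r$,
and let $\eb_u(t)$ be the average of $\e(u_r)$ over $r\in[0,t]$ with weight
$e^{\lambda r}$. Lemma \ref{le:twotime} states that any two flows satisfy
\begin{equation}\label{eq:twotime}
e^{\lambda(s+t)}\D_X^2(u_s,v_t)\le \D_X^2(u_0,v_0)
+2\big(I(t)-I(s)\big)\big(\eb_u(s)-\eb_v(t)\big).
\end{equation}
Its proof is no longer than the usual proof of contraction, which is the case
$s=t$. The only change is that the two flows are run at different speeds, each
constant with respect to the clock $I$.

The point of \eqref{eq:twotime} is that its last term is a product of two exact
increments. Summing it along a curve therefore gives the integrated EVI for
$\D_Y$, with unchanged constants and no error terms. For comparison, the
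structure theory gives a similar estimate with last term
$2e^{\lambda s}(I(t)-I(s))(\e(u_s)-\e(v_t))$, and for $\lambda\ne0$ this
telescopes only in the limit of fine partitions.

The surrounding strategy is borrowed. Deforming a curve by flowing its points for
increasing times is an idea of Daneri and Savar\'e \cite[Section 2]{DS08},
building on Otto and Westdickenberg \cite{OW05}. Controlling such a deformation
by two-point estimates is the method of \cite{AES16} and
\cite[Lemma 3.6]{MTV23}. Our last step, from the EVI to convexity, repeats the
short argument of \cite[Theorem 3.2]{DS08}. Testing each of two flows against the
other is Kruzhkov's doubling of variables \cite{Kru70}, used for contraction in
\cite[Chapter 4]{AGS08}, and flows run at different speeds appear in
\cite[Theorem 2.19]{EKS15}. What we have not found in earlier work is the choice
of speeds leading to \eqref{eq:twotime}, and the exact summation which it allows.

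\subsection{Points of infinite energy}

The formal statement \cite[Theorem 2.1]{CL25} asks for flows only from those
points of $Y$ where $\e$ is finite. Read literally, it is false: Example
\ref{ex:counter} violates both of its conclusions in the Euclidean plane. Our
Theorem \ref{th:main} asks for a flow from every point of $Y$. This is the
hypothesis of the informal statement in \cite{CL25} and the one verified in the
applications there, and it is also used in the appendix of that paper, where
every point of a geodesic is flowed. We obtain all of the conclusions of
\cite[Theorem 2.1]{CL25}, and we drop the assumption that $\e$ is bounded from
below. Corollary \ref{co:literal} covers the literal hypothesis.

\subsection{Outline}

Section \ref{se:metric} states the principle and deduces it from an integrated
inequality, which is proved in Section \ref{se:proof}. Section \ref{se:infinite}
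contains the counterexample and the corollary, and it is not needed for the
proof.

\section{The principle in metric spaces}\label{se:metric}

Our definitions are those of \cite[Section 2]{CL25}. Throughout, $\lambda\in\R$,
$(X,\D_X)$ is an extended metric space (distances may be infinite), and
$\e:X\to(-\infty,\infty]$ has nonempty domain $D(\e)=\{\e<\infty\}$.

An \emph{$\EVI$-flow} of $\e$ in $(X,\D_X)$ is a curve $u:(0,\infty)\to D(\e)$
with three properties:
\begin{enumerate}[(1)]
\item There is $m\in L^2_{\mathrm{loc}}(0,\infty)$ such that
$\D_X(u_s,u_t)\le\int_s^tm(r)\,\d r$ for $0<s<t$.
\item The function $t\mapsto\e(u_t)$ is lower semicontinuous.
\item The inequality \eqref{eq:EVI} holds for each $z\in D(\e)$ at finite
distance from the curve, with $\d^+/\d t$ the upper right derivative.
\end{enumerate}
The flow \emph{starts from} $x\in X$ if $\D_X(u_t,x)\to0$ as $t\downarrow0$ and
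$\liminf_{t\downarrow0}\e(u_t)\ge\e(x)$. We then set $u_0=x$, and we allow
$\e(x)=\infty$. For brevity, a \emph{flow} will mean an $\EVI$-flow in $(X,\D_X)$
which has a starting point, and a \emph{flow in $Y$} is one with $u_t\in Y$ for
all $t\ge0$.

\subsection{The integrated inequality}

For a flow $u$ and $t>0$, set
\[
I(t):=\int_0^te^{\lambda r}\,\d r,\qquad
\eb_u(t):=\frac1{I(t)}\int_0^te^{\lambda r}\,\e(u_r)\,\d r,
\]
with $I(0):=0$ and $\eb_u(0):=\e(u_0)$. We will often use the identity
$e^{\lambda t}=1+\lambda I(t)$. The function $r\mapsto\e(u_r)$ is lower
semicontinuous on $[0,\infty)$. Hence it is bounded from below on bounded
intervals, and
\begin{equation}\label{eq:lsc}
\liminf_{t\downarrow0}\eb_u(t)\ge\e(u_0).
\end{equation}
If $z\in D(\e)$ and $\D_X(u_0,z)<\infty$, then $t\mapsto\D_X^2(u_t,z)$ is
continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. We
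may thus multiply \eqref{eq:EVI} by $2e^{\lambda t}$ and integrate, to get
\begin{equation}\label{eq:intX}
e^{\lambda t}\D_X^2(u_t,z)\le\D_X^2(u_0,z)+2I(t)\big(\e(z)-\eb_u(t)\big),
\qquad t>0.
\end{equation}
The choice $z=u_1$ shows that $\eb_u(t)<\infty$. So $r\mapsto\e(u_r)$ is
integrable on bounded intervals, even when $\e(u_0)=\infty$.

\subsection{Lengths and geodesics in a subset}

The length $\ell(c)$ of a curve $c$ is the supremum of
$\sum_k\D_X(c_{t_k},c_{t_{k+1}})$ over partitions of its interval of definition.
For $y,y'\in Y\subset X$, the distance $\D_Y(y,y')\in[0,\infty]$ is the infimum
of the lengths of $\D_X$-continuous curves in $Y$ from $y$ to $y'$. The only fact
that we import is parametrization by arc length
\cite[Proposition 2.5.9]{BBI01}: For each continuous curve $c$ of finite length,
there is an $\ell(c)$-Lipschitz curve on $[0,1]$ with the same image and
endpoints. In particular, $\D_Y$ is unchanged if the infimum is restricted to
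absolutely continuous curves, as in \cite{CL25}.

A \emph{$Y$-geodesic} is a curve $\gamma:[0,1]\to Y$ with
$\D_Y(\gamma_s,\gamma_t)=|t-s|\D_Y(\gamma_0,\gamma_1)<\infty$ for all $s,t$. We
call $\e$ \emph{geodesically $\lambda$-convex in $Y$} if every $Y$-geodesic
satisfies
\begin{equation}\label{eq:convex}
\e(\gamma_\theta)+\frac\lambda2\theta(1-\theta)\D_Y^2(\gamma_0,\gamma_1)
\le(1-\theta)\e(\gamma_0)+\theta\e(\gamma_1),\qquad 0<\theta<1.
\end{equation}

\subsection{The main theorem}

No completeness, closedness, lower semicontinuity or lower bound is assumed in
the following statement.

\begin{theorem}\label{th:main}
Let $Y\subset X$, and suppose that a flow in $Y$ starts from each point of $Y$.
Then every flow $u$ in $Y$ is an $\EVI$-flow of $\e$ in $(Y,\D_Y)$, and it starts
from $u_0$ in $(Y,\D_Y)$ whenever $u_0\in D(\e)$. Moreover, $\e$ is geodesically
$\lambda$-convex in $Y$.
\end{theorem}

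All three assertions follow from the fact that \eqref{eq:intX} remains true with
$\D_Y$ in place of $\D_X$.

\begin{proposition}\label{pr:intY}
Under the assumption of Theorem \ref{th:main}, let $u$ be a flow in $Y$, and let
$z\in Y\cap D(\e)$ satisfy $\D_Y(u_0,z)<\infty$. Then
\begin{equation}\label{eq:intY}
e^{\lambda t}\D_Y^2(u_t,z)\le\D_Y^2(u_0,z)+2I(t)\big(\e(z)-\eb_u(t)\big),
\qquad t>0.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main} using Proposition \ref{pr:intY}]
Let $u$ be a flow in $Y$. Property (1) passes to $\D_Y$, since
$\D_Y(u_s,u_t)\le\ell(u|_{[s,t]})\le\int_s^tm(r)\,\d r$, and (2) does not involve
the metric. For (3), fix $t_0>0$ and apply \eqref{eq:intY} to the shifted flow
$v_t=u_{t_0+t}$. It reads
\[
\frac{e^{\lambda t}}{2I(t)}\big(\D_Y^2(v_t,z)-\D_Y^2(v_0,z)\big)
+\frac\lambda2\D_Y^2(v_0,z)\le\e(z)-\eb_v(t).
\]
Let $t\downarrow0$, using $I(t)\sim t$ and \eqref{eq:lsc}, to get \eqref{eq:EVI}
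for $\D_Y$ at time $t_0$. If $u_0\in D(\e)$, then \eqref{eq:intY} with $z=u_0$
and \eqref{eq:lsc} give $\D_Y(u_t,u_0)\to0$.

Now let $\gamma$ be a $Y$-geodesic and $\theta\in(0,1)$. We may assume
$\gamma_0,\gamma_1\in D(\e)$, since \eqref{eq:convex} is trivial otherwise. By
the triangle inequality and $(1-\theta)a^2+\theta b^2\ge\theta(1-\theta)(a+b)^2$,
every $y\in Y$ satisfies
\[
(1-\theta)\D_Y^2(y,\gamma_0)+\theta\D_Y^2(y,\gamma_1)
\ge\theta(1-\theta)\D_Y^2(\gamma_0,\gamma_1),
\]
with equality at $y=\gamma_\theta$. Take a flow $u$ in $Y$ starting from
$\gamma_\theta$, and add the inequalities \eqref{eq:intY} for $z=\gamma_0$ and
$z=\gamma_1$ with weights $1-\theta$ and $\theta$. This gives
\[
(e^{\lambda t}-1)\,\theta(1-\theta)\D_Y^2(\gamma_0,\gamma_1)
\le2I(t)\big((1-\theta)\e(\gamma_0)+\theta\e(\gamma_1)-\eb_u(t)\big).
\]
Since $e^{\lambda t}-1=\lambda I(t)$, dividing by $2I(t)$ and using
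\eqref{eq:lsc} yields \eqref{eq:convex}.
\end{proof}

\section{From two flows to the length metric}\label{se:proof}

We first prove the two-time estimate, which involves only the ambient space, and
then we sum it along a curve in $Y$.

\subsection{Comparing two flows}

\begin{lemma}\label{le:twotime}
Let $u,v$ be flows with $\D_X(u_0,v_0)<\infty$, and let $0\le s\le t$ with $t>0$.
If $s=0$, assume also that $u_0\in D(\e)$. Then \eqref{eq:twotime} holds.
\end{lemma}

\begin{proof}
For $s=0$ this is \eqref{eq:intX} for the flow $v$, with $z=u_0$. Assume $s>0$,
and put
\[
F(p,q)=\D_X^2(u_p,v_q),\qquad f(p)=\e(u_p),\qquad g(q)=\e(v_q).
\]
Then $F$ is finite and continuous on $[0,\infty)^2$, and $f,g$ are integrable on
bounded intervals. Testing each flow against the other in \eqref{eq:EVI}, we get
for $p,q>0$
\begin{equation}\label{eq:system}
\partial_pF+\lambda F\le2\big(g(q)-f(p)\big),\qquad
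\partial_qF+\lambda F\le2\big(f(p)-g(q)\big).
\end{equation}
Here $F$ is locally absolutely continuous in each variable, and the derivatives
are upper right derivatives.

We may assume that $F$ is $C^1$ and that $f,g$ are continuous. Indeed, replace
$F(p,q)$, $f(p)$ and $g(q)$ by their averages over
$[p,p+\epsilon]\times[q,q+\epsilon]$. The averages have this regularity on
$[0,\infty)^2$, and integrating \eqref{eq:system} over the square shows that they
satisfy \eqref{eq:system} too. As $\epsilon\downarrow0$ they converge to $F$
pointwise and to $f,g$ in $L^1$ of bounded intervals, which is enough to pass to
the limit in \eqref{eq:twotime}.

Define an increasing path $(p_r,q_r)_{r\in[0,1]}$ from $(0,0)$ to $(s,t)$ by
\[
I(p_r)=rI(s),\qquad I(q_r)=rI(t).
\]
Then $e^{\lambda p_r}p_r'=I(s)$ and $e^{\lambda p_r}=1+\lambda rI(s)$, and
likewise for $q_r$. Hence
\[
e^{\lambda(p_r+q_r)}(q_r'-p_r')
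=\big(1+\lambda rI(s)\big)I(t)-\big(1+\lambda rI(t)\big)I(s)=I(t)-I(s).
\]
The chain rule and \eqref{eq:system} now give
\begin{align*}
\frac{\d}{\d r}\Big(e^{\lambda(p_r+q_r)}F(p_r,q_r)\Big)
&=e^{\lambda(p_r+q_r)}
\Big(p_r'\,(\partial_pF+\lambda F)+q_r'\,(\partial_qF+\lambda F)\Big)\\
&\le2\big(I(t)-I(s)\big)\big(f(p_r)-g(q_r)\big).
\end{align*}
Integrate over $[0,1]$. By a change of variables,
$\int_0^1f(p_r)\,\d r=I(s)^{-1}\int_0^se^{\lambda p}f(p)\,\d p$, and likewise for
$g$, so the result is \eqref{eq:twotime}.
\end{proof}

\begin{rem}
Nothing is lost in \eqref{eq:twotime}: It is an equality for all $s$ and $t$ when
$X=\R$ and $\e(x)=\lambda x^2/2$.
\end{rem}

\subsection{Summing along a curve}

\begin{proof}[Proof of Proposition \ref{pr:intY}]
We prove \eqref{eq:intY} at a fixed time $T>0$. Let $L>\D_Y(u_0,z)$ and
$K=L/I(T)$. Take an $L$-Lipschitz curve on $[0,1]$ from $z$ to $u_0$ in $Y$, and
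compose it with $t\mapsto I(t)/I(T)$. This gives $c:[0,T]\to Y$ with $c_0=z$,
$c_T=u_0$, and
\[
\D_X(c_s,c_t)\le K\big(I(t)-I(s)\big),\qquad 0\le s<t\le T.
\]
For each $t\in[0,T]$, let $u^t$ be a flow in $Y$ starting from $c_t$, with
$u^T=u$. Define
\[
w_t:=u^t_t\in Y,\qquad \Phi(t):=K^2I(t)-2\eb_{u^t}(t)\in\R,\qquad
J(t):=\int_0^te^{-\lambda r}\,\d r.
\]
Then $w_0=z$, $w_T=u_T$ and $\Phi(0)=-2\e(z)$. Apply Lemma \ref{le:twotime} to
the flows $u^s$ and $u^t$. Since $e^{-\lambda(s+t)}(I(t)-I(s))=J(t)-J(s)$, it
gives
\begin{equation}\label{eq:increments}
\D_X^2(w_s,w_t)\le\big(J(t)-J(s)\big)\big(\Phi(t)-\Phi(s)\big),
\qquad 0\le s<t\le T.
\end{equation}
In particular $\Phi$ is nondecreasing, hence bounded, and so
\eqref{eq:increments} shows that $w$ is continuous. For any partition of $[0,T]$,
the Cauchy--Schwarz inequality and \eqref{eq:increments} yield
\[
\Big(\sum_k\D_X(w_{t_k},w_{t_{k+1}})\Big)^2\le J(T)\big(\Phi(T)-\Phi(0)\big).
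\]
The same bound therefore holds for $\ell(w)^2$, and thus for $\D_Y^2(u_T,z)$.
Since $e^{\lambda T}J(T)=I(T)$,
\[
e^{\lambda T}\D_Y^2(u_T,z)\le I(T)\big(\Phi(T)-\Phi(0)\big)
=L^2+2I(T)\big(\e(z)-\eb_u(T)\big).
\]
Let $L\downarrow\D_Y(u_0,z)$ to conclude.
\end{proof}

\section{Flows from points of finite energy only}\label{se:infinite}

Suppose now, as in the wording of \cite[Theorem 2.1]{CL25}, that flows in $Y$ are
given only from the points of $Y_0:=Y\cap D(\e)$. The difficulty is that a short
path in $Y$ may leave $D(\e)$, where the hypothesis gives no information. This
can happen even when $Y$ is compact and $\e$ is nonnegative, convex and lower
semicontinuous.

\begin{example}\label{ex:counter}
Let $X=\R^2$ and $\lambda=0$. Let $\e(x)=x_1^2/2$ if $x_1\le1$, and
$\e(x)=\infty$ otherwise. Let $Y$ consist of three sides of a rectangle,
\[
Y=\big([0,2]\times\{0,1\}\big)\cup\big(\{2\}\times[0,1]\big).
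\]
For each $y\in Y_0$, the curve $u_t=(e^{-t}y_1,y_2)$ is a flow in $Y$ starting
from $y$. Take $y=(1,0)$ and $z=(1,1)$. The $Y$-geodesic between these two points
of finite energy has midpoint $(2,1/2)$, where $\e=\infty$, so \eqref{eq:convex}
fails. Moreover, $\D_Y(u_t,z)=4-e^{-t}$, so as $t\downarrow0$ we have
\[
\frac12\frac{\d}{\d t}\D_Y^2(u_t,z)\to3,\qquad \e(z)-\e(u_t)\to0.
\]
Thus $u$ is not an $\mathrm{EVI}_0$-flow in $(Y,\D_Y)$.
\end{example}

Paths through points of infinite energy are the only obstruction.

\begin{corollary}\label{co:literal}
Suppose that a flow in $Y$ starts from each point of $Y_0$.
\begin{enumerate}[(1)]
\item These flows are $\EVI$-flows in $(Y_0,\D_{Y_0})$ with the same starting
points, and $\e$ is geodesically $\lambda$-convex in $Y_0$.
\item If $\D_Y=\D_{Y_0}$ on $Y_0\times Y_0$, then they are also $\EVI$-flows in
$(Y,\D_Y)$ with the same starting points.
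\item A $Y$-geodesic with endpoints in $D(\e)$ satisfies \eqref{eq:convex} if and
only if it is contained in $D(\e)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A flow has finite energy at positive times, so the given flows stay in $Y_0$, and
(1) is Theorem \ref{th:main} applied to $Y_0$. Claim (2) follows, because only
distances between points of $Y_0$ enter the definitions. In (3), the condition is
clearly necessary. Conversely, let $\gamma$ be a $Y$-geodesic contained in $Y_0$.
Then
\[
\D_Y(\gamma_s,\gamma_t)\le\D_{Y_0}(\gamma_s,\gamma_t)\le\ell(\gamma|_{[s,t]})
\le\D_Y(\gamma_s,\gamma_t),\qquad s<t,
\]
where the last step uses $\D_X\le\D_Y$ and the definition of a $Y$-geodesic. So
$\gamma$ is a $Y_0$-geodesic with the same distance between its endpoints, and
(1) applies.
\end{proof}

\begin{rem}
Suppose that any two points of $Y$ are joined by a $Y$-geodesic. If the
$Y$-geodesics with endpoints in $D(\e)$ all stay in $D(\e)$, then the last
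display shows that the hypothesis of (2) holds. For such $Y$, the conclusions of
\cite[Theorem 2.1]{CL25} therefore hold under its literal hypothesis exactly when
this necessary condition is met.
\end{rem}

\end{document}
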